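\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\one{\mathbf{1}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\fp{\mathfrak{p}}
\newcommand\End{\operatorname{End}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\tr{\operatorname{tr}}
\newcommand\cu{\mathord{\cup}}
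\newcommand\ca{\mathord{\cap}}

\title{The orders of projective geometries of subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study sequences of subfactors of index $q+1$ whose Jones projections generate the Hecke algebra of type A in the same way as those coming from the parabolic subgroups of $GL_n(\F_q)$. Here $q>1$ is an arbitrary real number. We show that such subfactors automatically have finite depth, and that $q$ is either a prime power or a unit of a real quadratic field. This is a subfactor counterpart of the theorems of Veblen--Young and Wedderburn. For units of norm $-1$ we recover the fusion rule of the $3^n$ subfactors, with a fusion category in place of the group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Jones \cite{J83} derived his restriction on the index of a subfactor from the relations of an infinite sequence of projections. Above $4$ those relations impose no restriction, and likewise the Hecke algebra relations studied by Wenzl \cite{W88} can be realized by projections for every real $q>1$. We show that this continuous range disappears when the projections are required to be the Jones projections of subfactors of one factor, with the indices prescribed by the Hecke algebra.

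Our motivation comes from the $3^n$ subfactors, which generalize the Haagerup subfactor \cite{AH99} and whose classification Izumi \cite{I01}, \cite{I18} related to polynomial equations. Their even part has a group $G$ of $n$ invertible objects and a simple object $X$ with
\begin{equation}\label{3n}
X\otimes X\cong \one\oplus\bigoplus_{g\in G}g\otimes X.
\end{equation}
The index is $q+1$ with $q=(n+\sqrt{n^2+4})/2$, and these $q$ are exactly the real quadratic units of norm $-1$ larger than $1$. Real quadratic fields have recently proved to be essential here. Using the double sine function, Gannon--Schopieray--Yadav \cite{GSY26} and Huang \cite{H26} constructed fusion categories satisfying (\ref{3n}) for all odd cyclic groups, and Radchenko--Wheeler \cite{RW26} constructed infinitely many near-group categories. Schopieray \cite{S26} interprets the related modular data as character tables of finite groups of Lie type in which the prime power $q$ is replaced by a unit of a real number field. He works out the case of quadratic units of norm one, and leaves other units and categorical existence open. It is natural to ask which real numbers can take the place of the cardinality of a finite field.

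The question can be posed without assuming any fusion rules. Let $GL_{n+1}(\F_q)$ act outerly on a II$_1$ factor $\cR$, let $B$ be a Borel subgroup, and let $P_1,\dots,P_n$ be the minimal parabolic subgroups properly containing it. Set $M=\cR^B$ and $N_i=\cR^{P_i}$. The operators $T_i=(q+1)e_{N_i}-1$ satisfy the braid relations, and the intersection of $k$ consecutive $N_i$ is an irreducible subfactor of index
$$(1+q)(1+q+q^2)\cdots(1+q+\cdots+q^k).$$
These two properties make sense for any real $q>1$. We call an infinite sequence of subfactors having them a Hecke system of order $q$. Our main result, Theorem \ref{main}, states that \emph{the subfactors in a Hecke system have finite depth, and its order is either a prime power or a unit of a real quadratic field}. Thus, below $q=3$, only $(1+\sqrt5)/2$, $2$, $1+\sqrt2$ and $(3+\sqrt5)/2$ are possible.

The classical counterpart is the theorem that a finite projective space of dimension at least three has prime power order. On the subfactor side, the closest earlier results concern two intermediate subfactors. Sano--Watatani \cite{SW94} introduced their angles, and Grossman--Jones \cite{GJ07} and Grossman--Izumi \cite{GI08} classified noncommuting pairs under assumptions of no extra structure or of small index. We make no such assumption, and use large rank instead.

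The proof gives structural information. Write $M\otimes_{N_1}M=\one\oplus X$. We construct a fusion category $\cT$, playing the role of a maximal torus, and a decomposition
$$X\otimes X\cong\one\oplus Q\oplus (R\otimes X),\qquad R\in\cT.$$
If $q$ is a unit of norm $-1$, then $Q=0$, which is (\ref{3n}) with $R$ in place of $\bigoplus_g g$. Every prime power occurs as an order. We do not construct Hecke systems of irrational order, and we do not show that $\cT$ can be taken to be pointed.

The plan of the paper is the following. In Section 2, we set up a graphical calculus. Its diagrams are of the kind used for Soergel bimodules \cite{EK10} and Legendrian weaves \cite{CZ22}, and its key lemma imitates the proof of Desargues' theorem by projection from an outside point. In Section 3, we show that the simple objects generated by $X$ are of three types, and deduce a cubic relation. In Section 4, we construct the torus and a Markov trace. In Section 5, we prove finite depth and compute ratios of global dimensions. In Section 6, we determine the possible $q$, using a theorem from Ostrik's work on formal codegrees \cite{O09}, a tool also used in \cite[Section 2]{I18}. Section 7 contains the classical examples and open questions.

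\section{Preliminaries}
We refer to \cite{EK98} for subfactors, to \cite{BKLR15} and \cite{LR97} for $Q$-systems and C$^*$-tensor categories, and to \cite{EGNO15} for fusion categories.

\subsection{Conventions}
Our C$^*$-tensor categories are rigid with simple unit $\one$. Subcategories are full and closed under isomorphisms, products, conjugates, direct sums and subobjects. We write $UV$ for the tensor product, $(U,V)$ for the morphism space, and $d(U)$ for the dimension. For classes of objects $\cA$ and $\cB$, the class $\cA\cB$ consists of the subobjects of finite sums of products $UV$ with $U\in\cA$ and $V\in\cB$. Partial traces are not normalized. If $b\in\End(UV)$ is positive with left partial trace $b_0\in\End(V)$, the Pimsner--Popa inequality reads $b\le d(U)\,1\otimes b_0$.

A subcategory $\cA$ partitions the simple objects into cosets $\cA V$. We say that it has finite index if there are finitely many cosets. As for groups, this property is transitive and is preserved by intersecting with another subcategory. For an object $V$ and a coset $\beta$, let $\langle V\rangle(\beta)$ be the dimension of the largest subobject of $V$ belonging to $\beta$. We extend $\langle\cdot\rangle$ linearly to the fusion algebra, and write $\xi\equiv\eta$ modulo $\cA$ if $\langle\xi\rangle=\langle\eta\rangle$.

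\begin{lemma}\label{coset}
If $\xi\equiv\eta$ modulo $\cA$, then $\xi[U]\equiv\eta[U]$ for every object $U$. There are numbers $w_\beta\ge1$ such that, for simple $V\in\beta$ and $V'\in\beta'$,
$$\langle V\overline{V'}\rangle(\cA)=\delta_{\beta,\beta'}\,d(V)d(V')/w_\beta.$$
\end{lemma}

\begin{proof}
Let $V$ be simple, and let $z\in\End(VU)$ be the projection onto the part in a coset $\beta$. Its partial trace over $U$ is the scalar $\langle VU\rangle(\beta)/d(V)$. For $A\in\cA$, the corresponding projection for $AVU$ is $1\otimes z$. So the scalar is the same for every simple subobject of $AV$. This proves the first statement. The second follows by applying it to both $V$ and $V'$.
\end{proof}

We use the following two arithmetic results.

\begin{theorem}[Ostrik \cite{O09}]\label{ostrik}
The global dimension of a fusion category is an algebraic integer that generates a Galois invariant ideal.
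\end{theorem}

\begin{theorem}[Corrales-Rodrig\'a\~nez--Schoof \cite{CS97}]\label{support}
Let $x,y$ be nonzero elements of a number field. Assume that for almost all primes $\fp$ and all $n$, the congruence $x^n\equiv1\bmod\fp$ implies $y^n\equiv1\bmod\fp$. Then $y$ is a power of $x$.
\end{theorem}

\subsection{Hecke systems}
\begin{definition}\label{def}
Let $M$ be a II$_1$ factor and let $q>1$. A Hecke system of order $q$ is a family $\{N_i\}_{i\in\Z}$ of subfactors of $M$ satisfying the following conditions.
\begin{itemize}
\item[(1)] The operators $T_i=(q+1)e_{N_i}-1$ on $L^2(M)$ satisfy $T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}$, and $T_iT_k=T_kT_i$ for $|i-k|\ge2$.
\item[(2)] For every finite interval $I$, the algebra $N_I=\bigcap_{i\in I}N_i$ is an irreducible subfactor of $M$ of index $\prod_{k=1}^{|I|}(1+q+\cdots+q^k)$.
\end{itemize}
\end{definition}

We fix a Hecke system until the end of Section 6. Let $W_I$ be the group generated by the transpositions $\tau_i=(i,i+1)$ with $i\in I$, let $\ell$ be the length function, and let $T_w$ be the product of the $T_i$ along a reduced word for $w$.

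The basic construction $\langle M,e_{N_I}\rangle$ gives a $Q$-system $A_I$ in the $M$-$M$ bimodules. We normalize it so that the unit is an isometry and the multiplication satisfies $mm^*=d(A_I)$. For $I\subset J$, it is a sub-$Q$-system of $A_J$. We write $A_{\{i\}}=\one\oplus X_i$, so that $d(X_i)=q$. For a word $\mathbf i=(i_1,\dots,i_k)$ in $I$, we set $X_{\mathbf i}=X_{i_1}\cdots X_{i_k}$, and denote the multiplication by $m_{\mathbf i}:X_{\mathbf i}\to A_I$.

\begin{lemma}\label{bruhat}
There is an orthogonal decomposition $A_I=\bigoplus_{w\in W_I}X_w$ such that $m_{\mathbf i}$ is an isometry onto $X_w$ for every reduced word $\mathbf i$ for $w$.
\end{lemma}

\begin{proof}
Put $N=N_I$. The Fourier transform $\mathcal F:N'\cap\langle M,e_N\rangle\to\End(A_I)$ is given by $\mathcal F(x)(ae_Nb)=[M:N]^{-1}axb$. It satisfies
$$\mathcal F(xy)=m(\mathcal F(x)\otimes\mathcal F(y))m^*,\qquad \Tr(\mathcal F(x)^*\mathcal F(y))=\tr(x^*y),$$
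where $\Tr$ is the categorical trace. Moreover $\mathcal F(1)$ and $\mathcal F(T_i)$ are the projections onto $\one$ and $X_i$. Hence $\mathcal F(T_w)=m_{\mathbf i}m_{\mathbf i}^*$ is positive, and $\tr(T_w)\ge0$.

By the Hecke relations and condition (2), we have $\sum_wT_w=[M:N]e_N$. Taking traces gives $\tr(T_w)=0$ for $w\ne1$, and so $\tr(T_v^*T_w)=0$ for $v\ne w$. Thus the $\mathcal F(T_w)$ are mutually orthogonal positive operators with sum $1$, that is, projections. Finally $\Tr\mathcal F(T_w)=[M:N]\tr(e_NT_w)=q^{\ell(w)}=d(X_{\mathbf i})$, so the partial isometry $m_{\mathbf i}$ is an isometry.
\end{proof}

\subsection{The category $\cC$}
We call $m_{\mathbf j}^*m_{\mathbf i}\in(X_{\mathbf i},X_{\mathbf j})$ a vertex. Particular vertices are
$$\cu:\one\to X_iX_i,\qquad \ca=\cu^*,\qquad \mu:X_iX_i\to X_i,$$
with $\ca\cu=q$ and $\mu\mu^*=q-1$. Since $A_I$ is a symmetric Frobenius algebra, bending a leg of a vertex with $\cu$ or $\ca$ gives a vertex. By Lemma \ref{bruhat}, the vertices between reduced words for the same permutation are unitary and closed under composition.

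Let $\cC$ be the C$^*$-tensor category generated by the objects $X_i$ and the vertices, completed under direct sums and subobjects. It has a faithful tensor functor to the bimodules, which need not be full. \emph{From now on, all objects and morphisms are those of $\cC$.} For $I\subset\Z$, let $\cC_I$ be the full subcategory generated by the $X_i$ with $i\in I$.

Suppose that a permutation $z$ satisfies $z\tau_i=\tau_{i'}z$ and $\ell(z\tau_i)>\ell(z)$ for all $i$ in an interval $I$. Multiplication maps $X_zA_I$ and $A_{I'}X_z$ isometrically onto the same object. We get a unitary $X_zA_I\to A_{I'}X_z$, which is compatible with units and, by associativity, with multiplications. Applying it letter by letter gives unitaries
$$X_zX_{\mathbf i}\to X_{\mathbf i'}X_z,$$
which we call the crossings of $X_z$. We say that $X_z$ transports $f$ to $f'$ if the crossings intertwine $1\otimes f$ and $f'\otimes1$. By construction, it transports each vertex with letters in $I$ to the corresponding vertex with letters in $I'$. The crossings of $\overline{X_z}=X_{z^{-1}}$ are obtained from the inverse crossings of $X_z$ by bending. Hence $\overline{X_z}$ transports $f'$ back to $f$, and words slide over the cups and caps of $X_z$.

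We use two cases. The first is $z=\tau_k$ with $|k-i|\ge2$ for all $i\in I$, where $i'=i$; we call these far crossings. The second is $X_z=X_kX_{k+1}\cdots X_{l+1}$ with $I=[k,l]$, where $i'=i+1$. It shows that shifting all letters by one is a well-defined automorphism $f\mapsto f^+$ of $\cC$.

A morphism of $\cC_{[k,l]}$ may involve other letters in the interior of its diagram. The next lemma says that they do not matter.

\begin{lemma}\label{desargues}
Every morphism $f$ of $\cC_{[k,l]}$ is transported to $f^+$ by $X_k\cdots X_{l+1}$. It commutes with the far crossings of $X_i$ for $i\le k-2$ and for $i\ge l+2$.
\end{lemma}

\begin{proof}
If $[k',l']$ is large enough, then $Z=X_{k'}\cdots X_{l'+1}$ transports $f$ to $f^+$. We shrink the interval one step at a time.

Suppose $l'>l$, and write $Z=Z'X$ with $X=X_{l'+1}$. The morphism $f$ commutes with the crossings of $\overline ZZ=X\overline{Z'}Z'X$. The morphism
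$$X\xrightarrow{\mu^*}XX\longrightarrow X\overline{Z'}Z'X,$$
where the second arrow inserts a cup, is a nonzero multiple of an isometry, and words in $[k,l]$ slide over it. Therefore $f$ commutes with the far crossings of $X$. It follows that $Z'$ transports $f$ to $f^+$.

If $k'<k$, the same argument with $Z\overline Z$ shows that $f^+$ commutes with the far crossings of $X_{k'}$, and this letter can be removed too.
\end{proof}

\section{The three types of simple objects}
The shift identifies the categories $\cD_i=\cC_{\{i\}}$ with a single category $\cD$, generated by an object $X$. For $Y\in\cD$ we write $Y_i$ for its copy in $\cD_i$. We abbreviate $s=X_1$, $t=X_2$ and $u=X_3$.

By Lemma \ref{desargues}, the unitary crossing $c_Y:stY_1\to Y_2st$ is defined for all $Y\in\cD$ and is natural. We rotate it by one step:
$$\omega_Y=(1\otimes\ca)(1_s\otimes c_Y\otimes1_t)(\cu\otimes1)\in(tY_1t,sY_2s).$$
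Then $\|\omega_Y\|\le q$, and $\omega_X$ is a unitary vertex. We set
$$a_Y=\omega_Y^*\omega_Y,\qquad a'_Y=\omega_Y\omega_Y^*.$$
The morphism $\omega_Y$ is also a one-step rotation, in the opposite direction, of the unitary $Y_1ts\to tsY_2$. Hence the partial traces of $a_Y$ and $a'_Y$ over either outer strand are equal to $q$.

We use two symmetries freely. Conjugation reverses tensor products and takes $\omega_Y$ to $\omega_{\overline Y}$. Passing to the Hecke system $\{N_{3-i}\}$ exchanges $s$ with $t$, and $\omega_Y$ with $\omega_Y^*$.

A simple $Y\in\cD$ is called toral if $\|\omega_Y\|=q$. Let $\cT$ be the class of direct sums of toral objects, and let $\cS=\cC_{\ge2}\,\cC_{\le1}$.

\begin{lemma}\label{probe}
If $\|\omega_Y\|\,\|\omega_{Y'}\|<q$, then $Y_1Y'_2$ has no nonzero subobject in $\cS$. In particular, a simple $Y$ is toral if $Y_1t$ or $sY_2$ has a nonzero subobject in $\cS$, and $\cD_1\cap\cD_2=\cT_1\cap\cT_2$.
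\end{lemma}

\begin{proof}
Fix an interval $[k,l]$ containing $1$, $2$ and all letters under consideration. Put $L=X_k\cdots X_1$ and $K=X_3\cdots X_{l+1}$. For $W\in\cC_{[k,l]}$, we bend the first $L$ and the last $K$ in the crossing $LtKW\to W^+LtK$, and obtain
$$\Omega_W\in(tKW\overline K,\ \overline LW^+Lt).$$
It is natural in $W$, and nonzero if $W\neq0$. Put $D=\sqrt{d(K)d(L)}$.

Let $W=UV$ with $U\in\cC_{[2,l]}$ and $V\in\cC_{[k,1]}$. Then $\Omega_W$ is the composite
$$tKUV\overline K\cong U^+tVK\overline K\to U^+tV\to\overline LLU^+tV\cong\overline LU^+V^+Lt.$$
Here the outer maps are unitary crossings, and the inner ones are a cap and a cup. So $\Omega_W$ is $D$ times a partial isometry. By naturality, $\|\Omega_{W'}\|=D$ for every nonzero subobject $W'$ of $W$.

Now let $W=Y_1Y'_2$. The letters of $L$ and $K$ other than $s$ and $u$ contribute far crossings, a cap and a cup, of total norm $D/q$. The remaining part of $\Omega_W$ is
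\begin{align*}
tuY_1Y'_2u\cong tY_1(uY'_2u)&\xrightarrow{1\otimes\omega_{Y'}^+}(tY_1t)Y'_3t\\
&\xrightarrow{\omega_Y\otimes1}sY_2sY'_3t\cong sY_2Y'_3st.
\end{align*}
Thus $\|\Omega_W\|\le Dq^{-1}\|\omega_Y\|\,\|\omega_{Y'}\|<D$, which proves the first statement. The others follow from $\|\omega_X\|=1$.
\end{proof}

\begin{lemma}\label{algebra}
Let $U\in\cC$ and $b\in\End(tU)$. Assume that the left partial trace of $b$ is a scalar $\lambda$, and that
$$b_1:=(\mu\otimes1)(1\otimes b)(\cu\otimes1)\in(U,tU)$$
vanishes. Then $b+(\mu\otimes1)(1\otimes b)(\mu^*\otimes1)=\lambda$.
\end{lemma}

\begin{proof}
Let $A=\one\oplus t$, and extend $b$ by zero to $AU$. By the Frobenius property, $(m\otimes1)(1_A\otimes b)(m^*\otimes1)$ is a left $A$-module endomorphism of $AU$. Its restriction to $U$ is $\lambda\oplus b_1$, so it is the scalar $\lambda$. Compressing it to $tU$ gives the statement.
\end{proof}

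We also need the rotation
$$\hat a_Y=q^{-1}(\ca\otimes1)(1\otimes a_Y\otimes1)(1\otimes\cu)\in(t^2Y_1,Y_1t^2),$$
and the analogous $\hat a'_Y\in(s^2Y_2,Y_2s^2)$. The diagram of $a_{X^2}$ is a ring of four six-valent vertices. Each is joined to both neighbors by two edges and has two external legs, and the cyclic boundary word is $s^2t^2s^2t^2$. The diagram of $a'_{X^2}$ is the same ring. Therefore
\begin{equation}\label{selfdual}
\hat a_{X^2}=(\hat a'_{X^2})^*.
\end{equation}

\begin{lemma}\label{toral}
\begin{itemize}
\item[(1)] The only toral subobject of $X^2$ is the range of $\cu$. In particular $X$ is simple.
\item[(2)] For toral $g$, there is an object $\tilde g$ with
$$tg_1\cong\tilde gt,\quad g_1t\cong t\tilde g,\quad sg_2\cong\tilde gs,\quad g_2s\cong s\tilde g.$$
For every $Y$, the morphism $\omega_{gY}$ equals $1_{\tilde g}\otimes\omega_Y$ up to unitaries.
\item[(3)] $\cT$ is a subcategory of $\cD$, and the functor $g\mapsto gX$ on $\cT$ is fully faithful.
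\end{itemize}
\end{lemma}

\begin{proof}
(1) Since $\omega_\one=\cu\ca$, the unit is toral. Let $Y\subset X^2$ be the orthogonal complement of the range of $\cu$. By (\ref{selfdual}) and naturality,
$$\hat a_{X^2}(\mu^*\otimes1)=(1\otimes\mu^*)(\hat a'_X)^*.$$
As $a'_X=1$, we have $(\hat a'_X)^*=q^{-1}(\cu\otimes1)(1\otimes\ca)$, which vanishes on $tY_1$. Thus $\hat a_Y(\mu^*\otimes1)=0$, which is a rotation of the equation $(a_Y)_1=0$. Lemma \ref{algebra} gives $a_Y\le q$, so $Y$ contains no toral object.

(2) By Lemma \ref{probe} and (1), the space $\End(g_1t)\cong(\bar g_1g_1,t^2)$ is one-dimensional. Let $p\neq0$ be the spectral projection of $a_g$ for $q^2$. Its left partial trace is a scalar, which is at least $q^{-1}$ by the Pimsner--Popa inequality. So the positive operator $a_g-q^2p$ has nonpositive partial trace, and $a_g=q^2p$.

Let $\tilde g$ be the range of $p$. Then $d(\tilde g)=d(g)$, and $\omega_g=q\beta\alpha^*$ with isometries $\alpha:\tilde g\to tg_1t$ and $\beta:\tilde g\to sg_2s$. The outer partial traces of $\alpha\alpha^*$ and $\beta\beta^*$ are $q^{-1}$. Hence bending an outer leg of $\sqrt q\,\alpha$ or $\sqrt q\,\beta$ gives a coisometry between objects of equal dimension, which is a unitary. These are the four isomorphisms. In terms of them, $\omega_{gY}$ is
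$$tg_1Y_1t\cong\tilde g\,tY_1t\xrightarrow{1\otimes\omega_Y}\tilde g\,sY_2s\cong sg_2Y_2s.$$

(3) For toral $g$ and $g'$, (2) shows that $\omega_{gg'}$ is $q$ times a partial isometry, so $gg'\in\cT$. The class $\cT$ is closed under conjugation by symmetry. The last statement follows from (1) and Frobenius reciprocity.
\end{proof}

We call $Y\in\cD$ unipotent if $a_Y/q$ is a projection, and regular if $\omega_Y$ is unitary.

\begin{theorem}\label{types}
Every simple object of $\cD$ is toral, unipotent or regular. The regular objects are exactly those in $\cT X=X\cT$.
\end{theorem}

\begin{proof}
The objects of $\cT X$ are regular by Lemma \ref{toral}, and so are their conjugates. Let $Y$ be simple and not toral. We have $(a_Y)_1\in(Y_1t,tY_1t)\cong(Y_1t^2,tY_1)$, and this space is zero by the conjugate of Lemma \ref{probe}. Lemma \ref{algebra} gives
\begin{equation}\label{qa}
(\mu\otimes1)(1\otimes a_Y)(\mu^*\otimes1)=q-a_Y.
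\end{equation}
Set $f=(1\otimes\omega_Y)(\mu^*\otimes1)\omega_Y^*$. Then $f^*f=a'_Y(q-a'_Y)$, so $Y$ is unipotent if $f=0$. Otherwise, using $tsY_2\cong Y_1ts$, we get
$$0\ne f\in(sY_2s,tsY_2s)\cong(Y_2s^3,(XY)_1t).$$
By Lemma \ref{probe}, the object $XY$ contains a toral object, and so $Y\in X\cT$. Applying this to $\overline Y$ gives $Y\in\cT X$.
\end{proof}

We can now write
\begin{equation}\label{square}
X^2\cong\one\oplus Q\oplus RX,
\end{equation}
where $Q$ is unipotent and $R\in\cT$. Since $X\subset X^2$, we have $R\ne0$. We set
$$\nu=d(R),\qquad j=\frac{d(Q)}{q-1},\qquad r=\frac{j-1}{q}.$$
Comparing dimensions gives $\nu=(q-1)(1-r)$ and $\nu+j=q+r$. In particular $r<1$.

\begin{lemma}\label{pi}
Let $Y$ be unipotent. Then $\hat a_Y$ is a partial isometry with range $Y_1\oplus\pi_Y$, where $\pi_Y\subset Y_1Q_2$ has dimension $(q-1)d(Y)$. Moreover
$$[\pi_Y](1+[t])=[Y_1]([t]^2-1).$$
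\end{lemma}

\begin{proof}
Write $a=a_Y$ and $\Pi=\hat a_Y\hat a_Y^*\in\End(Y_1t^2)$. Then $q^2\Pi$ is the left partial trace of $(a\otimes1)(1\otimes\cu\ca)(a\otimes1)$. Since $a^2=qa$, the right partial trace of $\Pi$ is $1$. The right-handed version of (\ref{qa}), together with $a^2=qa$, gives $(a\otimes1)(1\otimes\mu^*)a=0$. Taking the left partial trace, we get
$$(1\otimes\mu)(\Pi\otimes1)(1\otimes\cu)=0.$$
So the right-handed version of Lemma \ref{algebra} applies to $\Pi$:
$$\Pi+(1\otimes\mu)(\Pi\otimes1)(1\otimes\mu^*)=1.$$
The morphism $\hat a_Y^*(1\otimes\mu)(\hat a_Y\otimes1)$ lies in $(t^2Y_1t,t^2Y_1)\cong(Y_1t,t^4Y_1)$, which is zero by Lemma \ref{probe}. Multiplying the last display by $\Pi$, we get $\Pi^2=\Pi$.

Let $P$ be the range of $\Pi$, so that $d(P)=qd(Y)$. It contains $Y_1\otimes\one$, because $\hat a_Y(\cu\otimes1)=1\otimes\cu$. It is orthogonal to $Y_1(RX)_2$ by Lemma \ref{probe}, since $P\in\cS$. This defines $\pi_Y$.

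By the above formulas, the restriction $\Phi$ of $(1\otimes\ca)\oplus(1\otimes\mu)$ to $Pt$ satisfies $\Phi\Phi^*=1\oplus(1-\Pi)$ on $Y_1t\oplus Y_1t^2$. Comparing dimensions, $\Phi$ is an isometry. Thus $[P](1+[t])=[Y_1]([t]+[t]^2)$, which is the required equality.
\end{proof}

\begin{prop}\label{cubic}
Either $j=0$ or $j\ge1$. Modulo $\cT$ we have
$$([X]-q)([X]+1)([X]-r)\equiv0.$$
If $j\neq0$, we also have $[Q](1+[X])\equiv j([X]^2-1)$.
\end{prop}

\begin{proof}
By (\ref{square}), we have $[Q]\equiv[X]^2-\nu[X]-1$. If $j=0$, the right-hand side is $([X]-q)([X]-r)$, and we are done.

Assume $Q\ne0$. By (\ref{selfdual}), the projection onto $\pi_Q\subset Q_1Q_2$ commutes with $1\otimes\End(Q_2)$. For a simple summand $W$ of $Q$, the part of $\pi_Q$ in $Q_1W_2$ is isomorphic to the part of the range of $\hat a'_W$ in $W_2Q_1$. By the reflected Lemma \ref{pi}, it has dimension $(q-1)d(W)$. Hence $d(Q)\ge q-1$, that is, $j\ge1$.

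It also follows that $[\pi_Q]\equiv(q-1)[Q_2]$ modulo $\cD_1$, while $[Q_1]\equiv j(q-1)$. Lemmas \ref{coset} and \ref{pi} give
$$[Q_2](1+[t])\equiv j([t]^2-1)\quad\text{modulo }\cD_1.$$
Two simple objects of $\cD_2$ in the same $\cD_1$-coset are in the same $\cT_2$-coset, because $\cD_1\cap\cD_2\subset\cT_2$. So this congruence holds modulo $\cT_2$. Eliminating $[Q]$ gives the cubic relation.
\end{proof}

The last lemma of this section is needed only in Section 6.

\begin{lemma}\label{3st}
We have $\dim(\one,X^3)=1$. Consequently, for $A=\one\oplus X$, the free right $A$-module $XA$ is $A\oplus\kappa$ with $\kappa$ simple, and $\kappa\cong Q\oplus RX$ as an object.
\end{lemma}

\begin{proof}
Let $J=tsst$, and let $\gamma:sJ\to Js$ be the inverse crossing, a composite of two six-valent vertices. We identify both $sts$ and $tst$ with $\Delta=X_{\tau_1\tau_2\tau_1}$. For $x\in\{s,t\}$, let $\lambda_x:x\Delta\to\Delta$ and $\rho_x:\Delta x\to\Delta$ be the vertices. Then $\rho_s=\lambda_t$ on $tsts$, and $\lambda_s=\rho_t$ on $stst$. Put
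$$V=1\otimes\mu^*\otimes1:tst\to J,\qquad V_0=(1\otimes\cu\otimes1)\mu^*:t\to J.$$
We have
\begin{align*}
(V^*\otimes1)\gamma(1\otimes V)&=(1_t\otimes\lambda_s)(\rho_s^*\otimes1_t)=(1_t\otimes\rho_t)(\lambda_t^*\otimes1_t)\\
&=\lambda_t^*\rho_t=\rho_s^*\lambda_s.
\end{align*}
The third equality holds because $\lambda_t^*$ and $\rho_t$ act on different letters of $tst$. Naturality of $\omega$ with respect to $\mu$ and $\mu^*$ gives, after bending legs,
$$\gamma(1\otimes V_0)=(V\otimes1)(1_{st}\otimes\cu),\qquad (V_0^*\otimes1)\gamma=(\ca\otimes1_{ts})(1\otimes V^*).$$
By these three formulas, the compression by $V_0$ of the inverse crossing $s^3J\to Js^3$ is $v^*\otimes1_t\otimes v$, where $v\in(\one,s^3)$ is the vertex. By Lemma \ref{desargues}, this compression takes $f\otimes1$ to $q(q-1)\,1\otimes f$ for every $f\in(\one,s^3)$. So $f$ is a multiple of $v$. The second statement follows from $\dim\End_A(XA)=\dim(X,X\oplus X^2)=2$.
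\end{proof}

\section{The torus and the Markov trace}
Let $\cU$ be the subcategory of $\cC$ generated by all $\cT_i$.

\begin{lemma}\label{torus}
\begin{itemize}
\item[(1)] $\cT_i\cT_k=\cT_k\cT_i$ and $X_i\cU=\cU X_i$ for all $i,k$.
\item[(2)] If $Y\in\cD$ is simple and $Y_k\in\cC_{<k}\,\cU$, then $Y$ is toral.
\item[(3)] $\cT_1\cap\cT_2$ has finite index in $\cT_1$ and in $\cT_2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g$ be toral. Lemma \ref{toral} gives $g_1t^2\cong t^2g_1$ and $g_1t^3\cong t^3\tilde g$, and similarly for $g_2$ and $s$. Since $X\subset X^2$ and $\one\subset X^3$, we get
\begin{equation}\label{normal}
g_1\cD_2=\cD_2g_1,\quad g_2\cD_1=\cD_1g_2,\quad \tilde g\subset g_1t^3,\quad\tilde g\subset g_2s^3.
\end{equation}

(1) Let $W$ be either $\tilde g$ or a simple subobject of $g'_2g_1$ with $g'$ toral. By (\ref{normal}), there is a simple $Y$ with $W\subset g_1Y_2$. Then
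$$sY_2\subset s\bar g_1W\in\cD_1\cT_2\cD_1=\cT_2\cD_1\subset\cS,$$
and $Y$ is toral by Lemma \ref{probe}. Thus $\cT_2\cT_1\subset\cT_1\cT_2$, with equality by conjugation, and $\tilde g\in\cU$. The statement now follows from Lemma \ref{toral}(2), Theorem \ref{types} and the far crossings.

(2) By (1), we have $\cC_{<k}\cU\subset\cC_{<k}\cC_{>k}\cT_k$. So for some toral $g$, a simple subobject $Y'$ of $Y\bar g$ satisfies $Y'_k\in\cC_{<k}\cC_{>k}$. Then $Y'_kX_{k+1}\in\cC_{<k}\cC_{>k}=\cC_{>k}\cC_{<k}$. By Lemma \ref{probe}, $Y'$ is toral, and hence so is $Y$.

(3) By (\ref{normal}), for every toral $g$ the object $\bar g_2g_1$ contains one of the finitely many simple subobjects of $s^3t^3$. If $g$ and $h$ give the same one, then $(h_2\bar g_2,h_1\bar g_1)\ne0$. So $h_i$ and $g_i$ are in the same coset of $\cT_1\cap\cT_2$ for $i=1,2$.
\end{proof}

Let $\varphi(V)$ be the dimension of the largest subobject of $V$ in $\cU$. By Lemma \ref{coset}, it extends to a positive functional on the fusion algebra. By Lemma \ref{torus}(2), $\varphi(Y_k)$ is the dimension of the toral part of $Y$. In particular
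\begin{equation}\label{moments}
\varphi(X_k)=0,\qquad\varphi(X_k^2)=1.
\end{equation}

\begin{prop}\label{markov}
We have $\varphi(VX_i)=\varphi(X_iV)$ for all $V\in\cC$. For $V\in\cC_{<k}$ and $Y\in\cD$, we have $\varphi(VY_k)=\varphi(V)\varphi(Y_k)$.
\end{prop}

\begin{proof}
By Lemma \ref{coset} and (\ref{moments}), $q\varphi(VX_i)$ is the dimension of the part of $V$ in $\cU X_i$. By conjugation, $q\varphi(X_iV)$ is the dimension of its part in $X_i\cU$, which is the same class.

For the second statement, assume $Y$ simple. If it is toral, both sides are $\varphi(V)d(Y)$. Otherwise both sides vanish by Lemma \ref{torus}(2).
\end{proof}

Thus $\varphi$ is a positive trace on the $*$-algebra generated by the $[X_i]$. Let $x_i$ be the image of $[X_i]$ in the GNS representation. By Proposition \ref{cubic} and Lemma \ref{coset},
\begin{equation}\label{cubicx}
(x_i-q)(x_i+1)(x_i-r)=0.
\end{equation}
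So the $x_i$ are bounded self-adjoint operators, and they satisfy the braid relations. The number $r$ is an eigenvalue, as otherwise $\varphi(x_i^2)=q$.

Let $f_n$ be the projection onto the joint $q$-eigenspace of $x_1,\dots,x_n$, with $f_0=1$. From (\ref{moments}) and (\ref{cubicx}),
\begin{equation}\label{f1}
\varphi(f_1)=\frac{1-r}{(q+1)(q-r)}>0.
\end{equation}

\section{Finite depth}
\subsection{A finiteness criterion}
\begin{theorem}\label{finite}
If $\varphi(f_n)>0$, then $\cG=\cC_{[1,n]}$ is a fusion category, and
$$\varphi(f_n)=\frac{\dim(\cG\cap\cU)}{\dim\cG}.$$
In particular $\cD$ is a fusion category, and $q$ and $r$ are algebraic integers.
\end{theorem}

\begin{proof}
Let $y=\frac1{n(q+1)}\sum_{i=1}^n(1+[X_i])$. By Lemma \ref{coset}, right multiplication by $y$ defines an irreducible Markov chain on the cosets of $\cG\cap\cU$ in $\cG$. It is reversible with respect to the weights $w_\beta\ge1$. Its return probabilities $\varphi(y^k)$ tend to $\varphi(f_n)>0$. Hence $\sum_\beta w_\beta<\infty$, and $\cG\cap\cU$ has finite index in $\cG$.

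Choose simple coset representatives $V_\beta$, including $\one$. The simple subobjects of all $V_\beta X_i$ lie in objects $gV_{\beta'}$ for finitely many $g\in\cG\cap\cU$. By induction on the length of a word, these $g$ generate $\cG\cap\cU$. So $\cG\cap\cU\subset\cT_k\cT_{k+1}\cdots\cT_l$ for some $k\le1$ and $l\ge n$. Set
$$\cE=\cT_{k-2}\cap\cT_{k-1}\cap\cdots\cap\cT_{l+2}\subset\cG.$$
By Lemma \ref{torus}(3), it has finite index in each of these $\cT_i$. Its objects commute with those of $\cC_{[k,l]}$. Therefore it has finite index in $\cT_k\cdots\cT_l$, and hence in $\cG$.

We claim that $\cE$ is a central symmetric subcategory of $\cG$. Let $g\in\cE$. Identifying $g$ with an object of $\cD_{l+2}$, the far crossings give a unitary half-braiding $e_g^+$ with $\cG$. By Lemma \ref{desargues}, it is natural in both variables. It is also multiplicative in $g$. Using $\cD_{k-2}$ instead, we get another half-braiding $e^-_g$.

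For $g,h\in\cE$, we have $e_g^+(h)=e_h^-(g)^{-1}$. Indeed, by Lemma \ref{desargues} both sides are the far crossing of the copy of $g$ in $\cD_{l+2}$ with the copy of $h$ in $\cD_{k-2}$. On the other hand, if $g$ is simple then so is $gX_i$, so $e^+_g(X_i)=\lambda e^-_g(X_i)$ for a nonzero scalar $\lambda$. Naturality with respect to $\mu$ gives $\lambda^2=\lambda$. Thus $e^+=e^-$, which proves the claim.

By the Doplicher--Roberts theorem \cite{DR89}, the objects of $\cE$ with trivial twist form a subcategory $\Rep(\Gamma)$ of index at most two, with $\Gamma$ a compact group. Let $\cG_\Gamma$ be the de-equivariantization, that is, the completion of the category with the objects of $\cG$ and the morphism spaces
$$\bigoplus_{g\in\widehat\Gamma}(gU,V)\otimes H_g,$$
where $H_g$ is the representation space. (See \cite[Section 3]{M00}; the construction uses only the half-braidings of the objects of $\Rep(\Gamma)$.) It is a C$^*$-tensor category with simple unit in which each $g$ becomes a multiple of $\one$. As $\Rep(\Gamma)$ has finite index in $\cG$, it is a fusion category. Each $X_i$ remains simple by Lemma \ref{toral}(1).

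The group $\Gamma$ acts on $\cG_\Gamma$ through the spaces $H_g$, by tensor autoequivalences fixing $\cG$. Suppose that one of these is isomorphic to the identity. The isomorphism is a scalar on each $X_i$, and the scalar is $1$ because $\mu$ is fixed. So this element of $\Gamma$ acts trivially on all morphisms between words, hence on all $H_g$, and it is trivial. A fusion category has only finitely many tensor autoequivalences up to isomorphism, by Ocneanu rigidity \cite[Theorem 2.31]{ENO05}. Therefore $\Gamma$ is finite, and $\cG$ is a fusion category.

By the Perron--Frobenius theorem, the powers of $y$ converge to the element $(\dim\cG)^{-1}\sum_Vd(V)[V]$, which gives the formula. The case $n=1$ is covered by (\ref{f1}). Then $[X]$ satisfies a monic polynomial over $\Z$, and so do the eigenvalues $q$ and $r$ of $x_1$.
\end{proof}

\subsection{The trace of $f_n$}
In this subsection we assume $r\ne0$, so that the $x_i$ are invertible. We construct $f_n$ from a Baxterized generator, as is usual for symmetrizers in Hecke algebras. For $z\ge1$, set
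$$\psi(z;x)=\frac{(z-1)(zx-qr\,x^{-1})+\nu z}{(qz-1)(z-r)}.$$
Its values at $x=q,-1,r$ are
$$1,\qquad\frac{q-z}{qz-1},\qquad\frac{(q-z)(1-rz)}{(qz-1)(z-r)}.$$
In particular $\psi(q;x_1)=f_1$.

\begin{lemma}\label{baxter}
If $x_1\xi=q\xi$, then $\psi(z;x_1)\psi(qz;x_2)\xi$ lies in the $q$-eigenspace of $x_2$.
\end{lemma}

\begin{proof}
The $*$-algebra generated by $x_1,x_2$ is a quotient of the cubic Hecke algebra on three strands, which has dimension $24$ (see \cite{Ma12}). So we may work in an irreducible $*$-representation, of dimension at most $4$. Tuba and Wenzl \cite{TW01} showed that in an irreducible representation of the three-strand braid group of dimension at most $5$, the minimal and characteristic polynomials of a generator agree. Thus the dimension is at most $3$. In these dimensions the representation is determined by the eigenvalues \cite{TW01}. We may assume that $q$ is one of them. Dimension one is trivial.

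In dimension three, we may take
$$x_1=\begin{pmatrix}q&-j&-1\\0&-1&-1\\0&0&r\end{pmatrix},\qquad
x_2=\begin{pmatrix}r&0&0\\1&-1&0\\-1&j&q\end{pmatrix}.$$
The $q$-eigenvectors are the first and the third basis vector respectively. The vector $\psi(qz;x_2)\xi$ is proportional to
$$\big((1-z)(1-qrz),\ (qz-1)(z-1),\ (qz-1)(r-z)\big).$$
The first two rows of the numerator of $\psi(z;x_1)$ are
$$\big((qz-1)(z-r),\ -j(z-1)(z-r),\ (z-1)(qr-z)\big),$$
$$(q-z)\big(0,\ z-r,\ z-1\big).$$
Both annihilate this vector, because $j=1+qr$.

In dimension two with eigenvalues $q$ and $-1$, we may take
$$x_1=\begin{pmatrix}q&q\\0&-1\end{pmatrix},\qquad x_2=\begin{pmatrix}-1&0\\1&q\end{pmatrix}.$$
Then $\psi(qz;x_2)\xi$ is proportional to $(q(1-z),qz-1)$. It is annihilated by the first row of $\psi(z;x_1)$, which is proportional to $(qz-1,q(z-1))$.

There remains dimension two with eigenvalues $q$ and $r$. In an irreducible representation of dimension two, $x_1x_2x_1$ is not a scalar but its square is, so its trace is zero. This is impossible if $r>0$, since $x_1x_2x_1$ is then positive definite. If $r<0$, then $j=0$ by Proposition \ref{cubic}. In this case the representation is the quotient of the above $3\times3$ representation by the second basis vector, and the statement follows from the computation made there.
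\end{proof}

\begin{theorem}\label{formula}
If $r\ne0$, then every $\cC_{[1,n]}$ is a fusion category, and
$$\frac{\varphi(f_{n-1})}{\varphi(f_n)}=\frac{(q^{n+1}-1)(q^n-r)}{\nu},\qquad n\ge1.$$
\end{theorem}

\begin{proof}
Put $\psi_i=\psi(q^i;x_i)$ and $f=\psi_1\psi_2\cdots\psi_nf_{n-1}$. We have $x_1f=qf$ because $\psi_1=f_1$. Let $2\le i\le n$. The range of $\psi_{i+1}\cdots\psi_nf_{n-1}$ lies in the $q$-eigenspace of $x_{i-1}$, and $x_i$ commutes with $\psi_1,\dots,\psi_{i-2}$. So Lemma \ref{baxter} gives $x_if=qf$. Hence $f=f_nf=f_n$.

In particular, by induction, $f_n$ is a polynomial in $x_1,\dots,x_n$. Proposition \ref{markov} now gives
$$\varphi(f_n)=\varphi(f_{n-1}\psi_n)=\varphi(f_{n-1})\varphi(\psi_n).$$
By (\ref{moments}) and (\ref{cubicx}), we have $qr\,\varphi(x_n^{-1})=\nu$. So the numerator of $\psi_n$ has trace $\nu$. This proves the formula, and Theorem \ref{finite} applies.
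\end{proof}

\section{The possible orders}
\subsection{When $r\neq0$}
\begin{prop}\label{unit}
If $r\ne0$, then $q$ is a unit of a real quadratic field. If its norm is $-1$, then $Q=0$.
\end{prop}

\begin{proof}
Take a Galois number field containing $q$ and $r$, and an automorphism $\sigma$ of it. Write $\tilde q,\tilde r,\tilde\nu$ for the images of $q,r,\nu$. By Theorems \ref{ostrik}, \ref{finite} and \ref{formula}, we have the equality of fractional ideals
\begin{equation}\label{ideal}
\left(\frac{(q^n-1)(q^{n-1}-r)}{\nu}\right)=\left(\frac{(\tilde q^n-1)(\tilde q^{n-1}-\tilde r)}{\tilde\nu}\right),\qquad n\ge2.
\end{equation}
Let $\fp$ be a prime not dividing $2q\tilde q\nu\tilde\nu$, and assume $q^n\equiv1\bmod\fp$ with $n\ge1$. Since $q-1$ divides $\nu$, we have $n\ge2$, and so
\begin{equation}\label{alt}
\tilde q^n\equiv1\quad\text{or}\quad\tilde q^n\equiv\tilde q\tilde r\mod\fp.
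\end{equation}
The same alternative holds for $2n$. If the second case holds for both $n$ and $2n$, then $\tilde q^n\equiv1$. So $\tilde q^{2n}\equiv1$ in every case.

By Theorem \ref{support}, $\tilde q^2=q^k$ for an integer $k$. If $\sigma$ has order $l$, iteration gives $q^{2^l}=q^{k^l}$, so $k=\pm2$. Thus every conjugate of $q$ is one of $\pm q^{\pm1}$. It cannot be $-q$. Indeed, the conjugates of $q+1$ are eigenvalues of the fusion matrix of the $Q$-system $\one\oplus X$, which is positive semidefinite. The numbers $q^{-1}$ and $-q^{-1}$ cannot both be conjugates, for then $-q$ would be one. So $q$ is a rational integer or a real quadratic unit.

Suppose $q\in\Z$. By (\ref{ideal}), $q^{n-1}-r$ divides $\nu(q^{n-1}-\tilde r)$, and hence it divides $\nu(r-\tilde r)$. Its norm is unbounded in $n$, so $r=\tilde r$ for every $\sigma$. Thus $r\in\Z$, which contradicts $0<|r|<1$.

Finally suppose $\tilde q=-q^{-1}$. For odd primes $n$, the numbers $(q^n-1)/(q-1)$ are pairwise coprime and have unbounded norm. So infinitely many $\fp$ satisfy $q^n\equiv1$ for some odd $n$. For these, $\tilde q^n\equiv-1$, and (\ref{alt}) gives $\tilde q\tilde r\equiv-1$. Hence $qr=-1$, that is, $j=0$.
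\end{proof}

\subsection{When $r=0$}
\begin{prop}\label{prime}
If $r=0$, then $q$ is a prime power.
\end{prop}

\begin{proof}
Here $j=1$ and $\nu=q-1$. Proposition \ref{cubic} gives $[Q][X]\equiv\nu[X]$ modulo $\cT$, so $QX$ is regular. It follows that every simple object of $\cD$ lies in $\cT$, $\cT X$ or $\cT Q$. Let $\cB$ be the class of direct sums of toral and unipotent objects. Then $Y\in\cB$ if and only if $YX\in\cT X$. As $\cT X=X\cT$, the class $\cB$ is a subcategory.

We first show $q\in\Z$. By (\ref{f1}) and Theorem \ref{finite}, $\dim\cD=q(q+1)\dim\cT$. The regular objects contribute $q^2\dim\cT$ to this, so
$$\dim\cB=q\dim\cT,\qquad\dim\cD=(q+1)\dim\cB.$$
The squares of the dimensions of simple objects are totally positive \cite[Theorem 2.3]{ENO05}. So every conjugate $\tilde q$ of $q$ is larger than $1$. By Theorem \ref{ostrik}, $q$ and $q+1$ generate Galois invariant ideals, and hence $q(q+1)$ divides $q-\tilde q$. But $|q-\tilde q|<q\tilde q$ in every embedding. So the norm of $q-\tilde q$ is smaller in absolute value than that of $q(q+1)$, and $\tilde q=q$. Thus $q\in\Z$. Since $X$ generates $\cD$, all dimensions in $\cD$ are integers.

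By Lemma \ref{3st}, for a simple $Y\subset Q$ the free module $YA$ maps onto $\kappa$, so $d(Y)\ge q-1$. Therefore $Q$ is simple.

The category $\cB$ acts on $X\cT$, a free right $\cT$-module category of rank one. This gives a dominant tensor functor $F:\cB\to\cT$ with $YX\cong XF(Y)$. Since $(F(Y),\one)\cong(Y,X^2)$, its right adjoint takes $\one$ to $H=\one\oplus Q$. By \cite[Section 6]{BN11}, $H$ is a connected commutative separable algebra in the Drinfeld center $\cZ(\cB)$. We regard $Q$ as a simple object of $\cZ(\cB)$.

Let $S$ be the unnormalized $S$-matrix of $\cZ(\cB)$. Let $l$ be the dimension, in the category of $H$-modules, of the local part of the free module $HQ$. Restriction of local modules intertwines the normalized $S$-matrices \cite[Section 4]{KO02}, and this gives
$$(q-1)+S_{Q,Q}=d(H)\,l=ql.$$
The category of $H$-modules is integral, and $HQ$ has dimension $q-1$ in it and contains the local module $H$. So $l$ is an integer with $1\le l\le q-1$. As $S_{Q,Q}/d(Q)$ is an algebraic integer, $q-1$ divides $l$. Hence $S_{Q,Q}=d(Q)^2$, and $Q$ centralizes itself.

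The twist of $H$ is trivial, so $Q$ generates a Tannakian subcategory of $\cZ(\cB)$. In it, $H$ is the function algebra of a set $\Omega$ of $q$ points, on which a finite group acts faithfully. The image of a central functor is a category of modules over a connected commutative separable algebra \cite[Lemma 3.5]{DMNO13}. Hence the subcategory of $\cB$ generated by $Q$ is $\Rep(K)$ for a subgroup $K$ of that group. Since $Q$ is simple in $\cB$, the group $K$ is doubly transitive on $\Omega$.

The toral objects of $\Rep(K)$ form $\Rep(K/U)$ for a normal subgroup $U$. It is nontrivial because $Q$ is not toral, and so it is transitive. The number of $U$-orbits on $\Omega^2$ is
$$\varphi(H^2)=1+\varphi(Q^2)=1+\varphi(QX^2)=1+\nu=q.$$
So $U$ is regular, and $|U|=q$. A point stabilizer of $K$ permutes the nonidentity elements of $U$ transitively. They therefore have the same order, which must be a prime, and $q$ is a power of this prime.
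\end{proof}

\subsection{The main theorem}
Putting these results together, we obtain the following.

\begin{theorem}\label{main}
Let $\{N_i\subset M\}_{i\in\Z}$ be a Hecke system of order $q>1$.
\begin{itemize}
\item[(1)] Each $N_i\subset M$ has finite depth.
\item[(2)] The order $q$ is a prime power or a unit of a real quadratic field. In the second case, every $N_I\subset M$ has finite depth.
\item[(3)] If $q=(n+\sqrt{n^2+4})/2$ for a positive integer $n$, then
$$X^2\cong\one\oplus RX,\qquad R\in\cT,\quad d(R)=n,\quad\cT X=X\cT.$$
If moreover $R$ is a sum of invertible objects, the $Q$-system $\one\oplus X$ in $\cD$ has principal graph $3^n$.
\end{itemize}
\end{theorem}

\begin{proof}
The $M$-$M$ bimodules generated by $N_I\subset M$ are the summands of the images of the simple objects of $\cC_I$. So (1), (2) and the first part of (3) follow from Theorems \ref{finite} and \ref{formula} and Propositions \ref{unit} and \ref{prime}.

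For invertible $g\in\cT$, the multiplicity of $g$ in $R$ is
$$\dim(gX,\kappa)=\dim\operatorname{Hom}_A(gA\oplus g\kappa,\kappa)=\dim\operatorname{Hom}_A(g\kappa,\kappa).$$
If $R$ is a sum of invertible objects, this shows that $R=\bigoplus_{g\in G}g$, where $G$ is the stabilizer of $\kappa$. Then $|G|=n$. The simple objects of $\cD$ are $g$ and $gX$, and the simple $A$-modules are $gA$ and $\kappa$, with $g\in G$. These form the $3^n$ graph.
\end{proof}

\begin{remark}
The conclusion about $q$ also holds if, for every $n$, there is a finite family $N_1,\dots,N_n$ satisfying Definition \ref{def}, in a factor depending on $n$. Indeed, after Lemma \ref{bruhat} we used only the category $\cC$ and its $Q$-systems. Reindex the families so that their index sets exhaust $\Z$, and take an ultraproduct of the categories. The dimension of each morphism space is bounded in terms of $q$ and the lengths of the words, so the limit has the same properties. Thus for every other value of $q$, the length of such a family is bounded.
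\end{remark}

\section{Examples}
\subsection{Prime powers}
Let $B$ be the profinite group of invertible upper triangular $\Z\times\Z$ matrices over $\F_q$. For a finite interval $I$, let $P_I\supset B$ be the corresponding group of block upper triangular matrices. The union of the $P_I$ is a locally compact group with $B$ open, and it has a strictly outer action on the hyperfinite II$_1$ factor $\cR$ (see \cite{V05}). The subfactors $\cR^{P_{\{i\}}}\subset\cR^B$ form a Hecke system of order $q$. So the integers occurring as orders are exactly the prime powers.

\subsection{Quadratic units}
Theorem \ref{main} leaves three questions open. The first is which real quadratic units occur. The second is whether $\cT$ becomes pointed after de-equivariantization. If so, every Hecke system whose order has norm $-1$ would yield a $3^n$ subfactor. The third concerns units of norm $1$, where we expect $r=q^{-1}$, that is,
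$$d(Q)=2(q-1),\qquad d(R)=q+q^{-1}-2.$$
Here $q-1$ is the dimension of the noninvertible simple object of a near-group category of type $G+|G|$ with $|G|=q+q^{-1}-2$.

\end{document}
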